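\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Real}{Re}

\title{Cluster crystals on the real line under the potentials $(1+|x|^\alpha)^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edwin proved that for even integers $\alpha>2$, particles on the line interacting through $f_\alpha(x)=(1+|x|^\alpha)^{-1}$ at density $n/s_\alpha$ have a ground state with $n$ particles at each point of a lattice $s_\alpha\Z$, and conjectured the same for all real $\alpha>2$. We prove this conjecture, without computer assistance. We also go beyond these isolated densities. The crystal with $n$ particles per site is the unique periodic ground state on an interval of densities around $n/s_\alpha$, whose length does not depend on $n$. At every sufficiently high density $\rho$, there is a ground state made of point clusters with $\rho s_\alpha+O(1)$ particles each and gaps $s_\alpha+O(1/\rho)$, and all periodic ground states have this form. For $\alpha\ge6$ the cluster sizes differ by at most one.
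\end{abstract}

\tableofcontents

\section{Introduction}

A basic aim of the theory of crystallisation is to explain how periodic order comes out of minimising a pair energy \cite{BL}. We work on the line. A \emph{configuration} is a locally finite multiset $\mathcal C=(x_i)$ in $\R$. It has \emph{density} $\rho$ if the number $N_r$ of its points in $[-r,r]$ satisfies $N_r/2r\to\rho$. Given an even potential $f$, its \emph{lower $f$-energy} is
\[
E_f(\mathcal C)=\liminf_{r\to\infty}\frac1{N_r}\sum_{\substack{x_i,x_j\in[-r,r]\\ i\ne j}}f(x_i-x_j).
\]
A \emph{ground state} is a configuration whose lower $f$-energy is least among those of the same density.

Equal spacing gives a ground state at every density when $f$ is decreasing and convex, and also when $f$ is a completely monotonic function of squared distance \cite{VN,CK}. The second case covers
\[
f_\alpha(x)=\frac1{1+|x|^\alpha}
\]
for $\alpha\le2$. Ventevogel and Nijboer \cite{VN} found that equal spacing can fail for $f_4$. For bounded potentials whose Fourier transform changes sign, physicists predict \emph{cluster crystals}, in which the lattice spacing hardly depends on the density and the number of particles per site grows \cite{LMGK,NL,Pr}. S\"ut\H o proved that high-density ground states of such potentials are non-uniform \cite{Su1}, and he determined the ground states for a class of potentials of finite range \cite{Su2}. For $f_\alpha$ the problem is as follows.

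\begin{question}\label{q}
Let $\alpha>2$. How are the particles arranged in a ground state for $f_\alpha$ of high density?
\end{question}

The closest earlier work is that of Edwin \cite{Ed}, who posed this question for even integers $\alpha$. For those exponents he found a spacing $s_\alpha$ such that $n$ particles at each point of $s_\alpha\Z$ form a ground state of density $n/s_\alpha$. His proof relies in part on interval arithmetic, and he conjectured that the result holds for all real $\alpha>2$. The case $\rho=n/s_\alpha$ of our first theorem proves this conjecture. Put
\[
W(t)=t\sum_{n\in\Z}f_\alpha(tn),\qquad t>0.
\]

\begin{theorem}\label{thm:main}
Let $\alpha>2$ be real. Then $W$ has a unique minimiser $s_\alpha$, and there is $\delta_\alpha>0$ with the following property. If $n\ge1$ is an integer and $|\rho s_\alpha-n|\le\delta_\alpha$, then the configuration with $n$ particles at each point of $(n/\rho)\Z$ is a ground state for $f_\alpha$. Every periodic ground state of density $\rho$ is a translate of it.
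\end{theorem}

Uniqueness needs some restriction such as periodicity, because moving finitely many particles does not change $E_f$. Theorem \ref{thm:main} covers a positive proportion of all densities. The next theorem answers Question \ref{q} with no arithmetic condition on $\rho$.

\begin{theorem}\label{thm:high}
Let $\alpha>2$ be real. There are $\rho_\alpha$ and $C_\alpha$ such that for every $\rho\ge\rho_\alpha$, some ground state of density $\rho$ consists of $m_j$ particles at points $x_j$, $j\in\Z$, where
\begin{equation}\label{eq:cluster}
|m_j-\rho s_\alpha|\le C_\alpha,\qquad |x_{j+1}-x_j-s_\alpha|\le \frac{C_\alpha}\rho\qquad\text{for all }j.
\end{equation}
If $\alpha\ge6$, then also $|m_j-m_k|\le1$ for all $j,k$. The same description applies to every periodic ground state of density $\rho$, and to every energy minimiser of density $\rho$ on a circle of length $L\ge\rho$. The ground state energy is $W(s_\alpha)\rho-1+O(1/\rho)$.
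\end{theorem}

Call a configuration with equally many particles at each point of a lattice a \emph{uniform crystal}. One might expect the remaining densities to be filled by uniform crystals or by mixtures of them, meaning ever longer blocks of several uniform crystals that occupy fixed proportions of the line. This is false in general.

\begin{proposition}\label{prop:half}
Let $\alpha=4$, so that $s_4=\sqrt2$, and let $n$ be large. The configuration with alternately $n$ and $n+1$ particles at the points of $\sqrt2\,\Z$ has lower energy than every uniform crystal, and every mixture of uniform crystals, of the same density.
\end{proposition}

We do not determine the exact sequence $(m_j)$ at densities outside the intervals of Theorem \ref{thm:main}, and we do not compute $\delta_\alpha$, $\rho_\alpha$ or $C_\alpha$.

Section \ref{sec:energy} reduces the problem to periodic measures. Section \ref{sec:structure} states the properties we need from an auxiliary function, and Sections \ref{sec:aux}--\ref{sec:minorant} prove them. The auxiliary function is the one used in \cite{Ed}, but we establish its signs differently. Sections \ref{sec:window}, \ref{sec:high} and \ref{sec:half} prove Theorem \ref{thm:main}, Theorem \ref{thm:high} and Proposition \ref{prop:half}.

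Our Fourier transform is $\widehat u(\xi)=\int u(x)e^{-2\pi ix\xi}\dd x$. We fix $\alpha>2$ and write $f=f_\alpha$. The letters $c,C$ denote positive constants that depend only on $\alpha$ and may change from line to line. We write $\delta_A$ for the counting measure on a set $A$.

\section{Discrete, periodic and continuous energy}\label{sec:energy}

Let $\mu$ be a positive measure on $\R$ with period $L$ and mass $N$ per period. For an even function $g$, set
\[
H_g(\mu)=\int_{[0,L)}g*\mu\dd\mu,\qquad \widehat\mu(\xi)=\int_{[0,L)}e^{-2\pi ix\xi}\dd\mu(x)\quad(\xi\in L^{-1}\Z).
\]
If $\mu$ counts the particles of a periodic configuration $\mathcal C$, then $E_f(\mathcal C)=H_f(\mu)/N-1$. Let $H^*(N,L)$ be the least value of $H_f$ over such configurations. We call those attaining it \emph{minimisers}; they are the energy minimisers on a circle of length $L$. A periodic ground state is a minimiser for each of its periods.

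\begin{lemma}\label{lem:transfer}
Every configuration of density $\rho$ has lower $f$-energy at least
\[
e(\rho):=\liminf_{N\to\infty}\frac{H^*(N,N/\rho)}N-1.
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$. For large $r$ put $N=\lceil(2+3\eps)\rho r\rceil$ and $L=N/\rho$. Keep the $N_r$ particles in $[-r,r]$, add $N-N_r=3\eps\rho r+o(r)$ equally spaced particles in $[(1+\eps)r,(1+2\eps)r]$, and extend with period $L$. The added particles contribute $O_\rho(\eps r)$ among themselves. All other new pairs are at distance at least $\eps r$, and they contribute $O_\rho(r^2(\eps r)^{-\alpha})=o(r)$. Divide by $N\ge N_r$, and let $r\to\infty$ and then $\eps\to0$.
\end{proof}

Rescaling lengths by $t$ replaces $f$ by
\[
F_t(x)=f(tx).
\]

\begin{lemma}\label{lem:EL}
Let $\mu$ be a minimiser for $F_t$ with period $L\ge1$ and density $\rho$, and let $U=F_t*\mu$. If there is a particle at $x$, then
\begin{equation}\label{eq:EL}
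U'(x)=0,\qquad U(x)\le\min U+\sum_{k\in\Z}F_t(kL).
\end{equation}
Every closed unit interval has mass at most $C(1+\rho)$, uniformly for $t$ in a compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $g=\sum_kF_t(\cdot+kL)$. Moving one particle per period from $x$ to $y$ changes the energy by $2(U(y)-U(x)+g(0)-g(y-x))$. This is non-negative, and $g\ge0$, $g'(0)=0$, so \eqref{eq:EL} follows. The mean of $U$ is $\rho\int F_t$. Hence $F_t(1)\mu([x-1,x+1])\le U(x)\le C(1+\rho)$ at every particle $x$.
\end{proof}

Following \cite{Ed}, the \emph{continuous energy} of a positive measure $\mu$ with $\mu([-r,r])/2r\to1$ is
\[
\mathcal E_f(\mu)=\liminf_{r\to\infty}\frac1{\mu([-r,r])}\iint_{[-r,r]^2}f(x-y)\dd\mu(x)\dd\mu(y).
\]
The continuous form of Edwin's theorem also extends to the whole range.

\begin{theorem}\label{thm:cont}
For every real $\alpha>2$, the function $W$ has a unique minimiser $s_\alpha$, and the measure $s_\alpha\delta_{s_\alpha\Z}$ minimises $\mathcal E_f$. The minimum is $W(s_\alpha)$.
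\end{theorem}

\section{Structure of the proof}\label{sec:structure}

We use the linear programming method \cite{CK,CdCI}. To treat an interval of densities, we need it with a quantitative margin and for spacings that are not quite optimal. Put
\[
S_t=\sum_{n\in\Z}F_t(n),\qquad \kappa=\kappa(t)=W'(t)=\sum_{n\in\Z}\bigl(F_t(n)+nF_t'(n)\bigr),
\]
and note that $W$ is twice continuously differentiable. Let
\[
\chi=\mathbf 1_{[-1/2,1/2]},\qquad K(x)=\frac{\sin^2\pi x}{\pi^2x^2},\qquad R(x)=\frac{\sin^2\pi x}{1+x^4},
\]
so that $\widehat K(\xi)=(1-|\xi|)_+$.

\begin{proposition}\label{prop:aux}
There is $s>0$ with $\kappa(s)=0$ such that the following holds for all $t$ in a neighbourhood of $s$. There is an even, continuous, integrable function $\psi_t$, with $\widehat{\psi_t}$ supported in $[-1,1]$ and $\widehat{\psi_t}(0)=S_t$, such that
\begin{align}
\widehat{\psi_t}(\xi)-\kappa\widehat K(\xi)&\ge c\,(1-|\xi|)_+^3,\label{eq:A}\\
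(F_t-\kappa\chi)(x)-(\psi_t-\kappa K)(x)&\ge cR(x)\label{eq:B}
\end{align}
for all real $\xi$ and $x$.
\end{proposition}

We first draw the consequences. For a positive measure $\mu$ with period $L$ and mass $N>0$ per period, define
\[
X(\mu)=\frac1L\sum_{\xi\in L^{-1}\Z\setminus\{0\}}(1-|\xi|)_+^3\,|\widehat\mu(\xi)|^2+H_R(\mu).
\]
If $X(\mu)=0$, then $\mu$ is a multiple of $\delta_{a+\Z}$ for some $a$. Indeed, $H_R(\mu)=0$ puts the support in a coset of $\Z$. Then $L$ is an integer, and the vanishing of $\widehat\mu(j/L)$ for $0<j<L$ makes the masses equal.

Poisson summation holds pointwise for a continuous integrable function $g$ with $\widehat g$ compactly supported, and gives $H_g(\mu)=L^{-1}\sum_\xi\widehat g(\xi)|\widehat\mu(\xi)|^2$. Taking $g=\psi_t-\kappa K$ and using \eqref{eq:A} and \eqref{eq:B}, we get
\begin{equation}\label{eq:LP}
H_{F_t}(\mu)-\kappa H_\chi(\mu)\ge(S_t-\kappa)\frac{N^2}L+cX(\mu).
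\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Take $t=s$ in \eqref{eq:LP} and undo the scaling. This gives
\begin{equation}\label{eq:LP0}
H_f(\mu)\ge W(s)N^2/L,
\end{equation}
with equality only for multiples of $\delta_{a+s\Z}$. The choice $\mu=\delta_{t\Z}$ shows that $W(t)>W(s)$ for $t\ne s$, so $s_\alpha=s$.

Given $\mu$ with $\mu([-r,r])/2r\to1$, apply \eqref{eq:LP0} to the extension of $\mu|_{[-r,r]}$ with period $(2+\eps)r$. Interactions between different periods contribute $O(r^2(\eps r)^{-\alpha})=o(r)$. Thus $\mathcal E_f(\mu)\ge 2W(s)/(2+\eps)$ for all $\eps>0$, while $\mathcal E_f(s\delta_{s\Z})=W(s)$.
\end{proof}

The proof of Proposition \ref{prop:aux} splits at $\alpha=4$. For $\alpha\ge4$ we rewrite both inequalities as series of positive terms. For $2<\alpha<4$ we use a partial fraction expansion of $F_t$ and a fourth-order differential equation.

\section{Constructing the auxiliary functions}\label{sec:aux}

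\subsection{Interpolation at the integers}
As in \cite{Ed}, we use the interpolation formula of \cite[Theorem 9]{Va}. For an even function $F$ with $\sum_n(|F(n)|+|nF'(n)|)<\infty$, put
\[
\psi(x)=\sum_{n\in\Z}F(n)K(x-n)+\sum_{n\in\Z}nF'(n)\,\frac{\sin\pi(x-n)}{\pi(x-n)}\cdot\frac{\sin\pi(x+n)}{\pi(x+n)}.
\]
The series converge uniformly and in $L^1$, and $\psi=F$ on $\Z$. Transforming term by term shows that $\widehat\psi$ is supported in $[-1,1]$, where $\widehat\psi(\xi)=\phi(1-|\xi|)$ with
\begin{equation}\label{eq:phi}
\phi(\tau)=\tau\sum_{n\in\Z}F(n)\cos2\pi n\tau+\frac1{2\pi}\sum_{n\in\Z}F'(n)\sin2\pi n\tau .
\end{equation}
For $x\notin\Z$ define $G$ by $F(x)-\psi(x)=\pi^{-2}\sin^2(\pi x)\,G(x)$. Using $\pi^2/\sin^2\pi x=\sum_n(x-n)^{-2}$ and pairing $n$ with $-n$, we find
\begin{equation}\label{eq:G}
G(x)=\sum_{n\in\Z}\frac{\partial}{\partial u}\bigg|_{u=n}\left(u\,\frac{F(x)-F(u)}{x^2-u^2}\right).
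\end{equation}

For $F=F_t$ we call these functions $\psi_t,\phi_t,G_t$. Since $\alpha>2$, we may differentiate \eqref{eq:phi} term by term, and
\begin{equation}\label{eq:ends}
\phi_t(0)=0,\qquad\phi_t(1)=S_t,\qquad\phi_t'(0)=\phi_t'(1)=\kappa(t).
\end{equation}
Now
\[
\chi(x)-K(x)=\frac{\sin^2\pi x}{\pi^2}\left(-\frac1{1+x^2}+O\Bigl(\frac1{1+x^4}\Bigr)\right),
\]
and $\kappa$ is continuous. So Proposition \ref{prop:aux} follows if we find a zero $s$ of $\kappa$ such that, for $t$ near $s$,
\begin{align}
\phi_t(\tau)-\kappa\tau&\ge c\tau^3&&(0\le\tau\le1),\label{eq:A'}\\
G_t(x)+\frac\kappa{1+x^2}&\ge\frac{c-C|\kappa|}{1+x^4}&&(x\notin\Z).\label{eq:B'}
\end{align}
We will often use the identity
\begin{equation}\label{eq:der}
xF_t'(x)=-\alpha F_t(x)\bigl(1-F_t(x)\bigr).
\end{equation}

\subsection{Partial fractions when $2<\alpha<4$}
Let $w=t^{-1}(\sin\frac\pi\alpha+i\cos\frac\pi\alpha)$. On $\mathbb C\setminus(-\infty,0]$, the function $z\mapsto(1+t^\alpha z^{\alpha/2})^{-1}$ has exactly two poles, $-w^2$ and $-\bar w^2$. Cauchy's formula on a keyhole contour gives
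\begin{equation}\label{eq:pf}
F_t(x)=\frac4\alpha\Real\frac{w^2}{x^2+w^2}-\int_0^\infty\frac{p(a)\dd a}{x^2+a^2},\qquad
p(a)=-\frac{2a}\pi\cdot\frac{(ta)^\alpha\sin\frac{\pi\alpha}2}{|1+(ta)^\alpha e^{i\pi\alpha/2}|^2}.
\end{equation}
The important point is that $p>0$ in this range of $\alpha$. Also $p(a)=O(\min(a^{1+\alpha},a^{1-\alpha}))$, locally uniformly in $t$.

We interpolate each Poisson kernel and then integrate over $a$. This device comes from the theory of extremal band-limited functions \cite{CLV}, and the interpolant of a single kernel appears in \cite[Lemma 9]{CCM}. For $F(x)=(x^2+a^2)^{-1}$ with $\Real a>0$, we have
\[
\sum_n(F(n)+nF'(n))=\frac{\pi^2}{\sinh^2\pi a}.
\]
So \eqref{eq:G} gives $G=-\pi^2F/\sinh^2\pi a$, that is, $\psi=F\cdot(1+\sin^2\pi x/\sinh^2\pi a)$. Since $\widehat F(\xi)=\frac\pi ae^{-2\pi a|\xi|}$, it follows that
\[
\phi(\tau)=\frac{\pi^2}{\sinh^2\pi a}\cdot\frac{\sinh2\pi a\tau}{2\pi a}.
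\]
Define a complex measure $\lambda=\lambda_t$ by
\[
\dd\lambda(a)=\frac{\pi^2}{\sinh^2\pi a}\left(\frac{2w^2}\alpha\dd\delta_{\{w\}}(a)+\frac{2\bar w^2}\alpha\dd\delta_{\{\bar w\}}(a)-p(a)\mathbf 1_{a>0}\dd a\right).
\]
Apart from its two atoms, $\lambda$ is a negative measure on $(0,\infty)$. The bounds on $p$ justify Fubini's theorem, and we obtain
\begin{equation}\label{eq:rep}
\kappa=\int\dd\lambda,\qquad \phi_t(\tau)=\int\frac{\sinh2\pi a\tau}{2\pi a}\dd\lambda(a),\qquad G_t(x)=-\int\frac{\dd\lambda(a)}{x^2+a^2}.
\end{equation}

Write $\omega=2\pi w=\omega_1+i\omega_2$ and $v=\phi_t'$. On $[0,1)$ the function $v(\tau)=\int\cosh(2\pi a\tau)\dd\lambda(a)$ is smooth, with $v'(0)=v'''(0)=0$. The operator $\mathcal L=(\partial_\tau^2-\omega^2)(\partial_\tau^2-\bar\omega^2)$ annihilates the contribution of the atoms. For real $a$ it multiplies $\cosh2\pi a\tau$ by $|4\pi^2a^2-\omega^2|^2$. Hence $\mathcal Lv<0$ on $[0,1)$.

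The even solutions of $\mathcal Ly=0$ are spanned by $\cosh\omega_1\tau\cos\omega_2\tau$ and
\[
h(\tau)=\frac{\sinh\omega_1\tau\,\sin\omega_2\tau}{2\omega_1\omega_2}.
\]
The function $\int_0^\tau h$ is the solution with initial data $(0,0,0,1)$. Duhamel's formula and an integration by parts therefore give a real constant $b$ such that
\begin{equation}\label{eq:duhamel}
v(\tau)=\kappa\cosh\omega_1\tau\cos\omega_2\tau+b\,h(\tau)-\int_0^\tau h(\tau-u)\Gamma(u)\dd u\qquad(0\le\tau<1),
\end{equation}
where $\Gamma(u)=-\int_0^u\mathcal Lv>0$ for $0<u<1$.

\section{An estimate on $s_\alpha$}

\begin{lemma}\label{lem:s}
The function $\kappa$ has a zero $s$ that satisfies $s^\alpha>\alpha-1$ if $\alpha\ge4$, and $s>2\cos(\pi/\alpha)$ if $2<\alpha<4$.
\end{lemma}

\begin{proof}
Since $\kappa(t)\to1$ as $t\to\infty$, it suffices to show that $\kappa<0$ at the stated lower bound.

Let $\alpha\ge4$ and $t^\alpha=\alpha-1$, so that $F_t(1)=1/\alpha$. By \eqref{eq:der},
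\[
\kappa=1-2\sum_{n\ge1}F_t(n)\bigl(\alpha-1-\alpha F_t(n)\bigr).
\]
Every term of the sum is positive, and the first is $(\alpha-2)/\alpha\ge\frac12$. So $\kappa<0$.

Let $2<\alpha<4$ and $t=2\cos(\pi/\alpha)$, so that $\omega_2=\pi$. Then $h>0$ on $(0,1)$ and $h(1)=0$. Let $\tau\to1$ in \eqref{eq:duhamel}. By \eqref{eq:ends} and Fatou's lemma,
\[
\kappa\,(1+\cosh\omega_1)\le-\int_0^1h(1-u)\Gamma(u)\dd u<0.\qedhere
\]
\end{proof}

We fix this zero $s$. For $t$ close to $s$, we then have $F_t(1)\le1/\alpha-c$ if $\alpha\ge4$, and $0<\omega_2<\pi$ if $2<\alpha<4$.

\section{The positivity of $\widehat{\psi_t}-\kappa\widehat K$}\label{sec:pos}

\subsection{Proof of \eqref{eq:A'} when $\alpha\ge4$}
We use the classical inequality $1-\cos\theta\le3(1-\frac{\sin\theta}\theta)$, which also appears in \cite[Section 6]{Ed}. It holds because $\theta-3\sin\theta/(2+\cos\theta)$ has derivative $(1-\cos\theta)^2/(2+\cos\theta)^2$. With $\theta_n=2\pi n\tau$, equations \eqref{eq:phi} and \eqref{eq:der} give
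\begin{align*}
\frac{\phi_t(\tau)}\tau-\kappa
&=\sum_{n\ne0}F_t(n)\left(\alpha\bigl(1-F_t(n)\bigr)\Bigl(1-\frac{\sin\theta_n}{\theta_n}\Bigr)-(1-\cos\theta_n)\right)\\
&\ge\sum_{n\ne0}F_t(n)\bigl(\alpha-3-\alpha F_t(n)\bigr)\Bigl(1-\frac{\sin\theta_n}{\theta_n}\Bigr).
\end{align*}
Here $\alpha-3-\alpha F_t(n)\ge1-\alpha F_t(1)\ge c$. So all terms are non-negative, and the term $n=1$ is at least $c\tau^2$.\qed

\subsection{Proof of \eqref{eq:A'} when $2<\alpha<4$}
First take $t=s$. Since $\kappa=0$, equation \eqref{eq:duhamel} reads
\[
\frac{v(\tau)}{h(\tau)}=b-\int_0^\tau\frac{h(\tau-u)}{h(\tau)}\,\Gamma(u)\dd u,\qquad b=v''(0).
\]
As $\omega_2<\pi$, the function $h$ is positive and log-concave on $(0,1]$. Hence $h(\tau-u)/h(\tau)$ increases with $\tau$, and the integral is positive and strictly increasing on $(0,1)$. So $v/h$ is strictly decreasing. By \eqref{eq:ends} it tends to $0$ as $\tau\to1$. We conclude that $v>0$ on $(0,1)$, and that
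\begin{equation}\label{eq:second}
\int a^2\dd\lambda_s(a)=\frac b{4\pi^2}>0.
\end{equation}
In particular $\phi_s>0$ on $(0,1]$.

For general $t$, \eqref{eq:rep} gives
\[
\frac{\phi_t(\tau)-\kappa\tau}{\tau^3}=\int\frac{\sinh2\pi a\tau-2\pi a\tau}{2\pi a\tau^3}\dd\lambda_t(a).
\]
For $a>0$ the integrand lies between $0$ and $\sinh(2\pi a)/(2\pi a)$. By dominated convergence, the right-hand side extends to a continuous function of $(t,\tau)\in(0,\infty)\times[0,1]$. At $t=s$ it is positive for every $\tau\in[0,1]$, its value at $\tau=0$ being $b/6$. Compactness gives \eqref{eq:A'}.\qed

\section{Proving $\psi_t-\kappa K\le F_t-\kappa\chi$}\label{sec:minorant}

\subsection{Proof of \eqref{eq:B'} when $\alpha\ge4$}
Write $F=F_t$, and let
\[
q(x,u)=\frac{|x|^{\alpha-2}-|u|^{\alpha-2}}{x^2-u^2}=\Bigl(\frac\alpha2-1\Bigr)\int_0^1\bigl((1-\theta)x^2+\theta u^2\bigr)^{\alpha/2-2}\dd\theta.
\]
The integral shows that $u\,\partial_uq\le(\alpha-4)q$, and that $q(x,1)\ge c(1+|x|)^{\alpha-4}$. From $1/F(x)=1+t^\alpha|x|^\alpha$ we get
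\[
\frac{F(x)-F(u)}{x^2-u^2}=-t^\alpha F(x)F(u)\bigl(|x|^{\alpha-2}+u^2q(x,u)\bigr).
\]
Substituting into \eqref{eq:G},
\[
G_t(x)=-\kappa\,\frac{1-F(x)}{x^2}-t^\alpha F(x)\sum_{n\ne0}\partial_u\bigl(u^3F(u)q(x,u)\bigr)\big|_{u=n}.
\]
By \eqref{eq:der},
\[
-\partial_u\bigl(u^3F(u)q\bigr)=u^2F(u)\Bigl(\bigl(\alpha-3-\alpha F(u)\bigr)q-u\,\partial_uq\Bigr)\ge u^2F(u)\bigl(1-\alpha F(u)\bigr)q,
\]
which is positive at every non-zero integer $u$. Keeping only $n=1$, we obtain
\[
G_t(x)+\kappa\,\frac{1-F(x)}{x^2}\ge cF(x)q(x,1)\ge\frac c{1+x^4}.
\]
Since $(1-F(x))/x^2=(1+x^2)^{-1}+O((1+x^4)^{-1})$, this proves \eqref{eq:B'}.\qed

\subsection{Proof of \eqref{eq:B'} when $2<\alpha<4$}
Polynomial division gives
\[
\frac{|x^2+w^2|^2}{x^2+a^2}=x^2+2\Real w^2-a^2+\frac{(a^2-w^2)(a^2-\bar w^2)}{x^2+a^2}.
\]
The last term vanishes at the atoms of $\lambda_t$ and is positive for $a>0$. Integrating against $-\lambda_t$ and using \eqref{eq:rep}, we get
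\[
|x^2+w^2|^2\,G_t(x)\ge-\kappa\,(x^2+2\Real w^2)+\int a^2\dd\lambda_t(a).
\]
By \eqref{eq:second} and continuity, the last integral is at least $c$ for $t$ near $s$. Now divide by $|x^2+w^2|^2$, which is comparable to $1+x^4$, and use
\[
\frac{x^2+2\Real w^2}{|x^2+w^2|^2}=\frac1{1+x^2}+O\Bigl(\frac1{1+x^4}\Bigr).
\]
This proves \eqref{eq:B'}, and with it Proposition \ref{prop:aux} and Theorem \ref{thm:cont}.\qed

\section{Densities near $n/s_\alpha$}\label{sec:window}

When $t\ne s$, inequality \eqref{eq:LP} contains the extra term $\kappa H_\chi$. We control it using the fact that $\chi*\mu$ counts particles, and so takes integer values.

\begin{lemma}\label{lem:int}
Let $\mu$ be the counting measure of an $L$-periodic configuration of integer density $n$, with mass at most $Cn$ on every closed unit interval. Then
\[
\int_{[0,L)}|\chi*\mu-n|\dd\mu\le CnX(\mu).
\]
\end{lemma}

\begin{proof}
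Let $J(x)=\sin(2\pi x)/(2\pi x(1-4x^2))$. Its Fourier transform is $\cos^2(\pi\xi/2)$ on $[-1,1]$ and zero elsewhere. Thus $\widehat J(0)=1$ and $\widehat J(\xi)^2\le C(1-|\xi|)_+^3$. Also $|\chi(x)-J(x)|\le C|\sin\pi x|/(1+|x|^3)$. Put $u=J*\mu-n$. Since $\chi*\mu-n$ is an integer,
\[
|\chi*\mu-n|\le(\chi*\mu-n)^2\le2\bigl((\chi-J)*\mu\bigr)^2+2u^2.
\]
By the Cauchy--Schwarz inequality,
\[
\bigl((\chi-J)*\mu(x)\bigr)^2\le C\,(R*\mu)(x)\int\frac{\dd\mu(y)}{1+(x-y)^2}\le Cn\,(R*\mu)(x),
\]
so the first term has integral at most $CnH_R(\mu)$. For the second, use $u(x)^2\le2\int_x^{x+1}(u^2+u'^2)$, the mass bound and Parseval's identity:
\[
\int_{[0,L)}u^2\dd\mu\le Cn\int_0^L(u^2+u'^2)\dd x\le\frac{Cn}L\sum_{\xi\ne0}\widehat J(\xi)^2|\widehat\mu(\xi)|^2\le CnX(\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $|\rho s-n|\le\delta\le\frac12$ and $t=n/\rho$. Then $|t-s|\le\delta/\rho\le2s\delta/n$. For small $\delta$, Proposition \ref{prop:aux} therefore applies, and $n|\kappa(t)|\le C\delta$.

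Rescale lengths by $t$, so that the density is $n$ and the potential is $F_t$. Let $\mu$ be a minimiser with period $L\ge1$ and $N=nL$ particles per period. By \eqref{eq:LP} and Lemmas \ref{lem:EL} and \ref{lem:int},
\[
H_{F_t}(\mu)-nNS_t\ge cX(\mu)+\kappa\int_{[0,L)}(\chi*\mu-n)\dd\mu\ge(c-C\delta)X(\mu).
\]
Choose $\delta=\delta_\alpha$ so that $c-C\delta>0$. Then $e(\rho)\ge nS_t-1$, which is the energy of $n\delta_\Z$. By Lemma \ref{lem:transfer} this crystal is a ground state. A periodic ground state is a minimiser with some period $L\ge1$, and it has $H_{F_t}=nNS_t$. So it has $X=0$, and it is a translate of $n\delta_\Z$.
\end{proof}

\section{Ground states at all high densities}\label{sec:high}

In this section and the next we rescale lengths by $s$, and write $F=F_s$ and $S=S_s$. The symbols $\rho$ and $L$ refer to the new units. We consider minimisers with $\rho$ large and $L\ge\rho/s^2$, which is the condition of Theorem \ref{thm:high}.

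Equal masses with spacing $d$ and density $\rho$ have energy $\rho^2\mathcal S(d)$ per unit length, where
\[
\mathcal S(d)=\frac{W(sd)}s=S+O((d-1)^2)\quad\text{near }d=1.
\]
From \eqref{eq:LP}, \eqref{eq:phi} and \eqref{eq:A'} we have
\begin{gather}
H_F(\mu)\ge SN^2/L+cH_R(\mu),\label{eq:LP1}\\
\sum_nF(n)\cos2\pi n\xi=\phi_s(\xi)+\phi_s(1-\xi)\ge c\qquad(0\le\xi\le1).\label{eq:symbol}
\end{gather}

For an upper bound, share $N$ particles as evenly as possible among $\lceil L\rceil$ equally spaced sites. Exactly equal masses would have energy $\rho^2L\,\mathcal S(L/\lceil L\rceil)\le S\rho^2L+C\rho^2/L$. The rounding errors are bounded and sum to zero, so their linear contribution vanishes and their quadratic contribution is $O(L)$. Hence every minimiser $\mu$ satisfies
\begin{equation}\label{eq:two}
cH_R(\mu)\le H_F(\mu)-S\rho^2L\le CL.
\end{equation}
The average of $U=F*\mu$ over the particles is $H_F(\mu)/N$. So Lemma \ref{lem:EL} gives
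\begin{equation}\label{eq:U}
U\ge S\rho-C\ \text{ everywhere},\qquad U\le S\rho+C\ \text{ at every particle}.
\end{equation}

\subsection{Local limits}
Inequality \eqref{eq:two} controls $\mu$ only on average, so we must still exclude rare defects. We pass to the limit of infinite density, as S\"ut\H o does in \cite{Su1}.

\begin{lemma}\label{lem:limit}
Let $\mu_i$ be minimisers as above, with densities $\rho_i\to\infty$. Every vague limit point $\nu$ of $\mu_i/\rho_i$ is a translate of $\delta_\Z$.
\end{lemma}

\begin{proof}
Pass to a convergent subsequence. By Lemma \ref{lem:EL} and \eqref{eq:U},
\begin{equation}\label{eq:star}
\nu([x,x+1])\le C\text{ for all }x,\qquad F*\nu\ge S\text{ on }\R,\qquad F*\nu=S\text{ on }\operatorname{supp}\nu.
\end{equation}
These properties pass to vague limits of translates of $\nu$.

\emph{Step 1: a measure $\nu'$ that satisfies \eqref{eq:star} and has $\iint R(x-y)\dd\nu'\dd\nu'=0$ is a translate of $\delta_\Z$.}
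Its support lies in a coset $a+\Z$. Put $y_j=\nu'(\{a+j\})-1$. Then $\sum_kF(j-k)y_k=F*\nu'(a+j)-S$. This is non-negative, and it is zero unless $y_j=-1$. Hence $y_j\sum_kF(j-k)y_k\le0$ for all $j$. Summing over a finite interval $I$ and using \eqref{eq:symbol},
\[
c\sum_{j\in I}y_j^2\le\sum_{j,k\in I}F(j-k)y_jy_k\le\sum_{j\in I,\,k\notin I}F(j-k)|y_jy_k|\le C,
\]
because $\sum_{k\ge1}kF(k)<\infty$. So $y\in\ell^2$. Summing over all $j$ now gives $c\|y\|_2^2\le0$.

\emph{Step 2: a comparison inequality.}
Write $B(\nu_1,\nu_2)=\iint F(x-y)\dd\nu_1(x)\dd\nu_2(y)$. Let $I=[a,b)$ have length $\ell\ge1$ and endpoints that are not atoms of $\nu$, and let $\nu_I=\nu|_I$. Cut $I$ into $\lceil\ell\rceil$ equal parts, and let $\sigma$ have equal atoms at their midpoints, with total mass $\nu(I)$.

In each period of $\mu_i$, share the particles lying in $I$ as evenly as possible among the atoms of $\sigma$. This cannot lower the energy. Dividing by $\rho_i^2$ and letting $i\to\infty$, so that the period tends to infinity as well, we get
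\[
B(\nu_I,\nu_I)\le B(\sigma,\sigma)+2B(\sigma-\nu_I,\nu|_{I^c}).
\]
Let $\nu_I^\per$ and $\sigma^\per$ be the $\ell$-periodic extensions. The last inequality says that $H_F(\nu_I^\per)\le H_F(\sigma^\per)+\Delta_I$, where
\[
\Delta_I=2B(\sigma,\nu|_{I^c})-2B(\nu_I,\nu|_{I^c})+B(\nu_I,\nu_I^\per|_{I^c})-B(\sigma,\sigma^\per|_{I^c}).
\]
Since $H_F(\sigma^\per)\le S\nu(I)^2/\ell+C/\ell$, inequality \eqref{eq:LP1} gives
\begin{equation}\label{eq:compare}
c\iint_{I\times I}R(x-y)\dd\nu\dd\nu\le H_F(\nu_I^\per)-\frac{S\nu(I)^2}\ell\le\Delta_I+\frac C\ell.
\end{equation}

\emph{Step 3: behaviour at infinity.}
Each term of $\Delta_I$ is an interaction across the endpoints of $I$, between measures of bounded mass on unit intervals. So $|\Delta_I|\le C$, and $\iint R(x-y)\dd\nu\dd\nu<\infty$. By Step 1, every limit point of $\nu(x+\cdot)$ as $x\to\pm\infty$ is a translate of $\delta_\Z$.

By \eqref{eq:star}, $H_F(\nu_I^\per)=S\nu(I)+O(1)$. So \eqref{eq:compare} gives $\nu(I)(\nu(I)/\ell-1)=O(1)$. Integrating $F*\nu\ge S$ over $I$ gives $\nu(I)\ge c\ell-C$. Therefore $\nu(I)/\ell\to1$ as $\ell\to\infty$.

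\emph{Step 4: there is no defect.}
By Step 3 we can choose $a_k\to-\infty$ and $b_k\to\infty$, not atoms of $\nu$, such that $\nu(a_k+\cdot)$ and $\nu(b_k+\cdot)$ tend to $\delta_{1/2+\Z}$. Take $I=[a_k,b_k)$. Seen from either endpoint, each of $\nu$, $\nu_I^\per$ and $\sigma^\per$ tends to $\delta_{1/2+\Z}$. Pairs at distance greater than $T$ contribute at most $CT^{2-\alpha}$ to $\Delta_I$. So each of the four values of $B$ in $\Delta_I$ tends to $2\sum_{j\ge1}jF(j)$, and $\Delta_I\to0$. Now \eqref{eq:compare} gives $\iint R(x-y)\dd\nu\dd\nu=0$, and Step 1 finishes the proof.
\end{proof}

\subsection{Exact coalescence}

\begin{lemma}\label{lem:coal}
For large $\rho$, every minimiser consists of $m_j$ particles at points $x_j$, where $m_j/\rho\to1$ and $d_j:=x_{j+1}-x_j\to1$ as $\rho\to\infty$, uniformly in $j$ and in the minimiser.
\end{lemma}

\begin{proof}
Let $V=F*\delta_\Z$. Poisson summation gives $\psi_s*\delta_\Z=S$, so \eqref{eq:B} gives $V(x)\ge S+c\sin^2\pi x$. As $V(0)=S$, there is $\eta\in(0,\frac14)$ with $V''>0$ on $[-\eta,\eta]$.

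Take any sequence of minimisers $\mu_i$ with $\rho_i\to\infty$. By Lemma \ref{lem:limit}, a subsequence of $\mu_i/\rho_i$ tends to some $\delta_{a+\Z}$. The functions $F,F',F''$ are continuous and $O(|x|^{-\alpha})$, so $F*\mu_i/\rho_i\to V(\cdot-a)$ locally in $C^2$. Fix a bounded window. By \eqref{eq:U}, the particles in it lie within $o(1)$ of $a+\Z$. For large $i$, the function $F*\mu_i$ is strictly convex on each interval $[a+j-\eta,a+j+\eta]$ in the window, and by \eqref{eq:EL} each particle is at a critical point of it. So all particles in such an interval coincide, and there are $(1+o(1))\rho_i$ of them.

Translates of minimisers are minimisers. If the uniform statement failed, we could translate the places where it fails to the origin and contradict the previous paragraph.
\end{proof}

\subsection{The sizes and gaps of the clusters}
Let $u_j=m_j/\rho$ and $z=(u_j,d_j)_{j\in\Z}$. Let $\mathbf 1$ be the sequence with $u_j=d_j=1$, and let $\|\cdot\|$ be the supremum norm. Define $\Phi(z)=(V_j,P_j)_{j\in\Z}$ by
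\[
V_j=\sum_ku_kF(x_k-x_j),\qquad P_j=\sum_{i\le j<k}u_iu_kF'(x_k-x_i),
\]
where $x_k-x_i=d_i+\dots+d_{k-1}$ for $i<k$. We have $|F^{(r)}(x)|\le C|x|^{-\alpha-r}$ for $|x|\ge\frac12$ and $r\le3$. It follows that $\Phi$ is a $C^2$ map from a neighbourhood of $\mathbf 1$ in $\ell^\infty(\Z;\R^2)$ to $\ell^\infty(\Z;\R^2)$. It commutes with shifts, and $T=D\Phi(\mathbf 1)$ is convolution with a summable sequence of $2\times2$ matrices.

\begin{lemma}\label{lem:inv}
The operator $T$ is invertible on $\ell^\infty(\Z;\R^2)$.
\end{lemma}

\begin{proof}
For $M$-periodic $z$ near $\mathbf 1$, let $\mathcal H(z)$ be the energy $H_F$ of the measure with mass $u_j$ at $x_j$. Then $\partial\mathcal H/\partial u_j=2V_j$ and $\partial\mathcal H/\partial d_j=2P_j$. So $2T$, restricted to $M$-periodic sequences, is the Hessian of $\mathcal H$ at $\mathbf 1$. With sums over one period, \eqref{eq:LP1} gives
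\[
\mathcal H(z)\ge S\,\frac{(\sum u_j)^2}{\sum d_j}+c\sum(d_j-1)^2,
\]
with equality at $\mathbf 1$. The first term on the right is convex. Comparing Hessians, the symbol $\widehat T(\xi)$ is Hermitian and satisfies $\langle\widehat T(\xi)\zeta,\zeta\rangle\ge c|\zeta_2|^2$ for all $\zeta\in\mathbb C^2$ and all rational $\xi$. By continuity this holds for all $\xi$. The entry $\widehat T_{11}(\xi)$ is positive by \eqref{eq:symbol}. So $\widehat T(\xi)$ is positive definite. Wiener's lemma, applied to $\det\widehat T$, shows that the inverse is also convolution with a summable sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
\emph{The bounds \eqref{eq:cluster} for minimisers.}
We have $V_j=U(x_j)/\rho$ and $P_j-P_{j-1}=-u_jU'(x_j)/\rho$. By \eqref{eq:EL}, $P_j$ is constant and $|V_j-V_k|\le(1+o(1))/\rho$ as $\rho\to\infty$. Let $\tilde z$ be any shift of $z$. By Lemma \ref{lem:coal},
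\[
\Phi(z)-\Phi(\tilde z)=T(z-\tilde z)+o(\|z-\tilde z\|).
\]
Lemma \ref{lem:inv} now gives $\|z-\tilde z\|\le C/\rho$, that is, $|m_j-m_k|\le C$ and $|d_j-d_k|\le C/\rho$.

By \eqref{eq:two}, $c\rho^2\sum(d_j-1)^2\le H_R(\mu)\le CL$, where the sum is over one period. So $|d_j-1|\le C/\rho$ for some $j$, and hence for all $j$. Since $\sum m_j=\rho\sum d_j$, we also get $|m_j-\rho|\le C$. In the original units this is \eqref{eq:cluster}.

\emph{Cluster sizes when $\alpha\ge6$.}
Write $z-\tilde z=(p_j,q_j)_j$ and $T(z-\tilde z)=(Y_j,Z_j)_j$. By the above, $\|Y\|\le(1+o(1))/\rho$ and $\|Z\|=o(1/\rho)$. With $a_k=F(k)$, $b_k=-F'(k)$ and $g_k=F''(k)$, we have
\begin{align*}
Y_j&=p_j+\sum_{k\ge1}\bigl(a_k(p_{j-k}+p_{j+k})-b_k(q_{j-k}+\dots+q_{j+k-1})\bigr),\\
Z_j&=\sum_{k\ge1}\ \sum_{i=j-k+1}^{j}\bigl(g_k(q_i+\dots+q_{i+k-1})-b_k(p_i+p_{i+k})\bigr).
\end{align*}
By \eqref{eq:der}, $kb_k=\alpha a_k(1-a_k)$ and $kg_k=(\alpha+1-2\alpha a_k)b_k$. By Lemma \ref{lem:s}, $a_k<1/\alpha$, and
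\[
\sum_{k\ge2}kb_k\le\alpha\sum_{k\ge2}a_k\le\frac\alpha{\alpha-1}\sum_{k\ge2}k^{-\alpha}<0.021.
\]
The equation $\kappa(s)=0$ says that $2\sum_{k\ge1}kb_k=S$, and $S\ge1$. Therefore
\[
g_1-\sum_{k\ge2}k^2g_k\ge(\alpha-1)\bigl(\tfrac S2-0.021\bigr)-0.021(\alpha+1)\ge2S.
\]
So $\|Z\|\ge2S\|q\|-S\|p\|$, and $\|q\|\le\frac12\|p\|+o(1/\rho)$.

Let $\beta=b_1/g_1$. Then $\beta\le1/(\alpha-1)$ and $\beta b_1\le a_1$. Consider $Y_j+\beta(Z_{j-1}+Z_j)$. The term $p_j$ and the terms with $k=1$ add up to
\[
(1-2\beta b_1)p_j+(a_1-\beta b_1)(p_{j-1}+p_{j+1}),
\]
a sequence of norm at least $(1-2a_1)\|p\|\ge\frac23\|p\|$. The terms with $k\ge2$ have norm at most
\[
\|p\|\sum_{k\ge2}(2a_k+4\beta kb_k)+\|q\|\sum_{k\ge2}(2kb_k+2\beta k^2g_k)\le0.024\|p\|+0.101\|q\|.
\]
Hence $0.59\|p\|\le(1+o(1))/\rho$. For large $\rho$ this gives $|m_j-m_k|<2$, so these integers differ by at most one.

\emph{Ground states on the line.}
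A periodic ground state is a minimiser for arbitrarily large periods, so the description applies to it.

To construct a ground state, choose minimisers $\mu_k$ of density $\rho$, with periods $L_k\to\infty$ and energies per particle tending to $e(\rho)$. Translate each to have a cluster at $0$. If $\alpha\ge6$, pass to a subsequence in which all cluster sizes lie in one pair of consecutive integers. Starting from $0$, lay down $n_1$ periods of $\mu_1$, then $n_2$ periods of $\mu_2$, and so on, where $n_kL_k\ge kL_{k+1}$. Complete the configuration by reflection in $0$.

Every gap and every cluster size occurs in some $\mu_k$, so the required bounds hold. The interval $[-r,r]$ contains $o(r)$ junctions, and each changes the energy by $O(\rho^2)$ because $\alpha>2$. The incomplete periods at its two ends have length $o(r)$. So the configuration has density $\rho$ and energy $e(\rho)$, and it is a ground state by Lemma \ref{lem:transfer}. Finally, \eqref{eq:two} gives $e(\rho)=S\rho-1+O(1/\rho)$, which is the stated formula in the original units.
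\end{proof}

\section{Half-integer densities when $\alpha=4$}\label{sec:half}

\begin{proof}[Proof of Proposition \ref{prop:half}]
We use the value $s_4=\sqrt2$ and the closed form of the lattice sum, both given in \cite[Section 4]{Ed}. In the rescaled units, $\rho=n+\frac12$ and
\[
\mathcal S(d)=\frac\pi2\cdot\frac{\sinh(\pi/d)+\sin(\pi/d)}{\cosh(\pi/d)-\cos(\pi/d)}.
\]
This gives
\[
S=\frac\pi2\tanh\frac\pi2,\qquad Q:=\frac{\mathcal S''(1)}2=\frac{\pi^2S}{2\cosh^2(\pi/2)},\qquad \sum_k(-1)^kF(k)=\mathcal S(2)-S=\frac S{\sinh(\pi/2)}.
\]
We compare energies per unit length, including the diagonal terms. The alternating configuration has energy $S\rho^2+S/(4\sinh\frac\pi2)$.

Consider a mixture in which uniform crystals of density $\rho_i$ and spacing $d_i$ occupy proportions $\theta_i$ of the line, with $\sum\theta_i\rho_i=\rho$. A single crystal is a special case. The energy is
\[
\sum_i\theta_i\rho_i^2\mathcal S(d_i)=S\rho^2+\sum_i\theta_iD_i,\qquad D_i=S(\rho_i-\rho)^2+\rho_i^2\bigl(\mathcal S(d_i)-S\bigr).
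\]
Take any sequence of crystals for which $D_i$ stays bounded as $n\to\infty$. Then $\rho_i=\rho+u$ with $u=O(1)$. The function $\mathcal S$ has a unique, non-degenerate minimum at $1$, and its limits at $0$ and $\infty$ exceed $S$. So $d_i=1+v/\rho$ with $v=O(1)$. The cluster size $\rho_id_i=\rho+u+v+o(1)$ is an integer, so $|u+v|\ge\frac12-o(1)$. Hence, uniformly over all uniform crystals,
\[
D_i\ge\min_{|u+v|\ge1/2}(Su^2+Qv^2)-o(1)=\frac{SQ}{4(S+Q)}-o(1)=\frac S{4\bigl(1+2\pi^{-2}\cosh^2\frac\pi2\bigr)}-o(1).
\]
Since $1+2\pi^{-2}\cosh^2\frac\pi2<2.28<2.30<\sinh\frac\pi2$, the alternating configuration has strictly lower energy for large $n$.
\end{proof}

\end{document}
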